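\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{result}{\textbf{Theorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[The generic rate in nonconvex homogenization]{Rate of convergence for homogenization of smooth and generic nonconvex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
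We show that neither smoothness nor genericity of the Hamiltonian improves the exponent $1/3$ of Capuzzo-Dolcetta and Ishii in periodic homogenization. In dimension $n\ge4$, the optimal exponent is exactly $1/3$ for a generic small $C^\infty$ perturbation of any smooth coercive Hamiltonian $h(p)$ with a nondegenerate saddle. In every dimension $n\geq 2$, there are $C^\infty$ Hamiltonians whose homogenization error is $\varepsilon^{1/3+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

The periodic homogenization of coercive Hamilton--Jacobi equations goes back to \cite{LPV}. For convex Hamiltonians, the optimal rate $O(\ep)$ was proved in \cite{TY}, after the earlier work \cite{MTY}. The rate $O(\sqrt\ep)$ was then obtained for convex multiscale equations in \cite{HJ}, and for convex weakly coupled systems by Mitake and Ni \cite{MN}. Without convexity, the general estimate is the rate $O(\ep^{1/3})$ of Capuzzo-Dolcetta and Ishii \cite{CDI}. As discussed in \cite{MN}, it improves to $O(\sqrt\ep)$ if the correctors can be chosen Lipschitz continuous in the momentum, but such a choice need not exist.

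Lower bounds in the nonconvex case are recent. Cooperman \cite{C} found Lipschitz Hamiltonians with error of order $\sqrt\ep$. In view of the counterexamples to stochastic homogenization in \cite{Z1,FS}, he suggested that saddle points may play a key role in slow convergence. The preprint \cite{JSTY}, which we know only through the account in \cite[Section 1]{LWZ}, also works in the class of Lipschitz Hamiltonians. It proves the sharp rate $O(\sqrt\ep)$ for $n=1$, and gives examples with error at least of order $\ep^{1/3}|\log\ep|^{-4/3}$ for $n=2$ and $\ep^{1/3}$ for $n\ge3$.

These results lead to two questions. Is the exponent $1/3$ caused by low regularity of the Hamiltonian? Does it occur only for exceptional Hamiltonians? In this paper we answer both in the negative.

We consider
\begin{equation}\label{E}\tag{E$_\varepsilon$}
\left\{
\begin{aligned}
&\partial_t u^\ep+H\Big(\frac{x}{\ep},Du^\ep\Big)=0&&\text{in } \R^n\times(0,\infty),\\
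&u^\ep(x,0)=\varphi(x)&&\text{for } x\in\R^n,
\end{aligned}
\right.
\end{equation}
where $\varphi$ is Lipschitz continuous. With $\T^n=\R^n/\Z^n$, our standing assumptions are
\begin{itemize}
\item[(H1)] $H\in C^\infty(\T^n\times\R^n)$,
\item[(H2)] $\min_{y\in\T^n}H(y,p)\to+\infty$ as $|p|\to\infty$.
\end{itemize}
Equations and inequalities are understood in the viscosity sense.

\begin{definition}
For $p\in\R^n$, the effective Hamiltonian $\bar H(p)$ is the unique constant for which $H(y,p+Dv)=\bar H(p)$ has a solution $v$ on $\T^n$.
\end{definition}

By \cite{LPV}, $u^\ep$ converges locally uniformly to the solution $\bar u$ of
\begin{equation}\label{E0}\tag{$\bar{\textrm{E}}$}
\partial_t\bar u+\bar H(D\bar u)=0\quad\text{in } \R^n\times(0,\infty),\qquad \bar u(\cdot,0)=\varphi.
\end{equation}
For a fixed $R>0$, we measure the error at time one by
\[
\cE_H(\ep):=\sup\big\{\|u^\ep(\cdot,1)-\bar u(\cdot,1)\|_{L^\infty(\R^n)}\ \big|\ \Lip(\varphi)\le R\big\}.
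\]
In this notation, the estimate of \cite{CDI} is
\begin{equation}\label{CDI}
\cE_H(\ep)\le C\ep^{1/3}\quad\text{for } \ep\in(0,1),
\end{equation}
see \cite[Chapter 4]{T} for the Cauchy problem. Our lower bounds involve
\[
\Gamma(\ep):=\ep^{1/3}\exp\big(-(\log|\log\ep|)^2\big)=\ep^{1/3+o(1)}.
\]

Let $h\in C^\infty(\R^n)$ be coercive. We assume that one of its level sets is saddle shaped somewhere:
\begin{itemize}
\item[(H3)] there is $p_0\in\R^n$ such that $Dh(p_0)\ne0$, $\det D^2h(p_0)\neq0$, and the quadratic form $D^2h(p_0)$ takes both signs on the hyperplane $Dh(p_0)^\perp$.
\end{itemize}
We perturb $h$ by the elements of a Fr\'echet space $\cX$, which may be either of the following:
\begin{itemize}
\item[(X1)] the space $C_b^\infty(\T^n\times\R^n)$ of smooth functions which are bounded together with each of their derivatives;
\item[(X2)] if $h$ is superlinear, the space of functions $b(y)\cdot p+V(y)$ with $b,V$ smooth on $\T^n$, with the $C^\infty$ topology on $(b,V)$.
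\end{itemize}
Our first main result is the following.

\begin{result}\label{thm1}
Let $n\ge4$, assume {\rm(H3)}, and let $R>|p_0|$. There are an open neighborhood $\cU$ of $0$ in $\cX$ and a dense $G_\delta$ subset $\mathcal G$ of $\cU$ such that, for all $H=h+f$ with $f\in\mathcal G$,
\[
\limsup_{\ep\to0}\frac{\cE_H(\ep)}{\Gamma(\ep)}=+\infty.
\]
In particular, for these $H$, the estimate $\cE_H(\ep)=O(\ep^\gamma)$ holds if and only if $\gamma\le1/3$.
\end{result}

\begin{example}
Condition (H3) holds if $h$ has a critical point at which $D^2h$ is invertible and indefinite. Indeed, fix a two-dimensional plane on which this Hessian takes both signs. Since $Dh$ is a local diffeomorphism, there are points $p_0$ arbitrarily close to the critical point with $Dh(p_0)$ nonzero and orthogonal to that plane. Thus, for $n\geq4$, the double-well Hamiltonian
\[
H(y,p)=(p_1^2-1)^2+p_2^2+\dots+p_n^2+b(y)\cdot p+V(y)
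\]
has optimal exponent exactly $1/3$ for a generic small smooth pair $(b,V)$. If the first term is replaced by $p_1^2$, the rate is $O(\ep)$ for all $(b,V)$ by \cite{TY}.
\end{example}

Our second main result covers all dimensions $n\ge2$ and all small $\ep$.

\begin{result}\label{thm2}
Let $n\ge2$ and $R>0$, and let $h\in C^\infty(\R^n)$ be coercive and vanish on the unit ball. Every neighborhood of $0$ in $C_b^\infty(\T^n\times\R^n)$ contains a function $f$ such that $H=h+f$ satisfies
\[
\lim_{\ep\to0}\frac{\cE_H(\ep)}{\Gamma(\ep)}=+\infty.
\]
In particular, $\cE_H(\ep)=\ep^{1/3+o(1)}$ as $\ep\to0$.
\end{result}

Here $h$ may be convex. The restriction $n\ge2$ is necessary, by the one-dimensional result quoted above. In both theorems, the lower bound is realized by a single bounded Lipschitz initial datum, independent of $\ep$ (see Lemma \ref{single}).

Let us describe the approach. Think of a game with two lanes and a cost for changing lanes, as with the highways in \cite{C}. Suppose that $\bar H$ is almost affine on a segment, and that the better lane changes whenever the momentum moves by $\delta$ along the segment, each time with an advantage $\eta$. Lemma \ref{crit} then gives an error $\eta$ at $\ep\approx\eta\delta^2$. The exponent $1/3$ requires $\eta\approx\delta$. If each lane is described by a $C^2$ function of the momentum, however, then $\eta=O(\delta^2)$, and one obtains only $\sqrt\ep$.

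For this reason we let the equation itself produce the oscillation. A sawtooth function with period of order $\delta=2^{-J}$ can be computed by $O(J)$ layers of minima and maxima. The key step, Lemma \ref{step}, shows that a drift and a potential make the equation carry out one such layer. The drift first contracts and then expands one direction. This takes a minimum if the Hamiltonian is convex in that direction, and a maximum if it is concave. The error is exponentially small in $J$, while each $C^k$ norm of the coefficients is polynomial in $J$. Hence a factor $\delta^{o(1)}$ suffices to make the whole construction small in $C^\infty$. Since the lemma uses only inequalities for the nonlinearity, the construction can be inserted near a KAM torus of any Hamiltonian close to $h$.

Several ingredients have precedents in other problems. Discrete games were turned into nonconvex Hamilton--Jacobi equations in \cite{Z2}. Iterated folding is a standard way to create exponentially many oscillations, see \cite{Te}. A balance similar to that in Lemma \ref{crit} occurs in online learning with switching costs \cite{DDKP}. Perturbing KAM tori to resonant ones is a known source of generic phenomena in conservative dynamics, see \cite{A}.

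\begin{remark}
Let $H$ be as in Theorem \ref{thm1} or \ref{thm2}, and consider the weakly coupled system with $H_i=H(y,p)+F_i(\mathbf u)$, where each $F_i$ is bounded, Lipschitz, and zero on the diagonal. Then $(u^\ep,\dots,u^\ep)$ and $(\bar u,\dots,\bar u)$ solve the system and its effective system. Thus, if convexity is dropped from \cite[Theorem 1]{MN}, no exponent larger than $1/3$ is possible for $n\geq2$, even for smooth Hamiltonians.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm1} holds for $n=2,3$, or for perturbations by a potential alone. Our proofs do not cover real analytic Hamiltonians, and we do not claim that the second factor in $\Gamma$ is optimal.
\end{remark}

The rest of the paper has three sections. Section \ref{sec:pre} collects basic facts and a criterion for slow convergence. Theorem \ref{thm1} is proved in Section \ref{sec:thm1}, and Theorem \ref{thm2} in Section \ref{sec:thm2}.

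\section{Preliminaries}\label{sec:pre}

We use the following standard facts, see \cite{T}. The comparison principle holds for Lipschitz sub- and supersolutions of \eqref{E} and \eqref{E0}. If $\Lip(\varphi)\le R$, then $|Du^\ep|\le R'$ for any $R'\geq R$ such that
\[
H(y,p)>\max_{\T^n\times\bar B(0,R)}|H|\quad\text{for all } y\in\T^n,\ |p|\ge R'.
\]
There is also $c>0$, independent of $\ep$, such that if two such initial data differ by at most $\theta$ on $\bar B(x,c)$, then the corresponding values $u^\ep(x,1)$ differ by at most $\theta$. Letting $\ep\to0$, we get the same property for $\bar u$.

If the same $R'$ works for $H$ and $H'$, then comparison gives
\begin{equation}\label{cont}
|\cE_H(\ep)-\cE_{H'}(\ep)|\le2\|H-H'\|_{L^\infty(\T^n\times B(0,R'))}.
\end{equation}
In both cases (X1) and (X2), $R'$ can be chosen locally uniformly in $f$. Hence $f\mapsto\cE_{h+f}(\ep)$ is continuous on $\cX$.

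\begin{lemma}\label{single}
Assume {\rm(H1)} and {\rm(H2)}. There is a bounded function $\varphi$ with $\Lip(\varphi)\le R$ such that
\[
\|u^\ep(\cdot,1)-\bar u(\cdot,1)\|_{L^\infty(\R^n)}\ge\cE_H(\ep)-2(1+R\sqrt n)\ep\quad\text{for all }\ep>0.
\]
\end{lemma}

\begin{proof}
Let $\{\psi_l\}$ be uniformly dense in the set of $R$-Lipschitz functions on $\bar B(0,c)$ that vanish at $0$. Extend each $\psi_l$ to an $R$-Lipschitz function which vanishes outside $B(0,2c)$, and set $\varphi:=\sum_l\psi_l(\cdot-5lce_1)$.

Let $\varphi'$ be $R$-Lipschitz, $x\in\R^n$ and $\ep>0$. Choose $l$ such that $\psi_l$ is within $\ep$ of $\varphi'(x+\cdot)-\varphi'(x)$ on $\bar B(0,c)$. Choose $x'\in\ep\Z^n$ with $|x+x'-5lce_1|\le\sqrt n\,\ep$. Then
\[
|\varphi(\cdot+x')+\varphi'(x)-\varphi'|\le(1+R\sqrt n)\ep\quad\text{on }\bar B(x,c).
\]
Both equations are invariant under translation by $x'$ and under addition of constants. So the error for $\varphi$ at $(x+x',1)$ and the error for $\varphi'$ at $(x,1)$ differ by at most $2(1+R\sqrt n)\ep$.
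\end{proof}

The next lemma is our criterion for slow convergence.

\begin{lemma}\label{crit}
Assume {\rm(H1)} and {\rm(H2)}. Let $P,\xi\in\R^n$ with $\xi\ne0$ and $|P|+|\xi|\le R$. Let $E,e\in\R$, $K\in\N$, and $\eta,\eta',\beta,B>0$. Suppose that the following hold.
\begin{itemize}
\item[(a)] For each $\mu\in[-1,1]$, there is a Lipschitz function $U^\mu$ such that $U^\mu(y)-(P+\mu\xi)\cdot y$ is bounded and $H(y,DU^\mu)\ge E+\mu e$ in $\R^n$.
\item[(b)] For each integer $|k|\le K$, there is a Lipschitz function $U_k$ such that
\[
\big|U_k(y)-(P+\tfrac kK\xi)\cdot y\big|\le B,\qquad H(y,DU_k)\le E+\tfrac kKe+\eta'\quad\text{in }\R^n.
\]
\item[(c)] For $|k|<K$, we have
\[
H(y,DU_k)\le E+\tfrac kKe-\eta\quad\text{in }\{U_{k-1}-2U_k+U_{k+1}<\beta\}.
\]
\end{itemize}
Then
\[
\cE_H(\ep)\ge\eta-2B\ep\quad\text{for all }\ \ep>\frac{2(\eta+\eta')}{\beta K^2}.
\]
\end{lemma}

\begin{proof}
Take $\varphi(x)=P\cdot x+|\xi\cdot x|$. We compare $U^\mu-(E+\mu e)t$ with the solution $p\cdot y+v(y)-\bar H(p)t$, where $p=P+\mu\xi$ and $v$ is a corrector. Letting $t\to\infty$ gives $\bar H(P+\mu\xi)\ge E+\mu e$ for $|\mu|\le1$. Hence $P\cdot x-Et+|\xi\cdot x-et|$ is a supersolution of \eqref{E0}. At a point $x_*$ with $\xi\cdot x_*=e$, we obtain
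\begin{equation}\label{ubar}
\bar u(x_*,1)\le P\cdot x_*-E.
\end{equation}

Next, set $w:=\max_{|k|\le K}w_k$, where
\[
w_k(y,t):=U_k(y)-B-\Big(E+\frac kKe\Big)t+\Big(\eta-(\eta+\eta')\frac{k^2}{K^2}\Big)t.
\]
By (b), $w(\cdot,0)\le\varphi$. We claim that $\partial_tw+H(y,Dw)\le0$ for $0<t<1/\ep$. A test function touching $w$ from above at $(y,t)$ also touches some $w_k$ from above there, with $w_k(y,t)=w(y,t)$. If $k=\pm K$, the required inequality follows from (b). If $|k|<K$, then $w_{k-1}-2w_k+w_{k+1}\le0$ at $(y,t)$, that is,
\[
(U_{k-1}-2U_k+U_{k+1})(y)\le\frac{2(\eta+\eta')t}{K^2}<\beta.
\]
In this case the inequality follows from (c), and the claim is proved.

Since $\varphi$ is positively homogeneous of degree one, comparison yields
\[
u^\ep(x_*,1)\ge\ep w_0\Big(\frac{x_*}\ep,\frac1\ep\Big)\ge P\cdot x_*-E+\eta-2B\ep.
\]
Together with \eqref{ubar}, this proves the lemma.
\end{proof}

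We also need the KAM theorem in the smooth category. The following form follows from the existence and regularity theorems in \cite{S}; see also \cite{Bo}. No convexity is required. The invariant torus is Lagrangian, so we write it as the graph of a closed one-form.

\begin{lemma}[KAM theorem]\label{kam}
Let $h\in C^\infty(\R^n)$ with $\det D^2h(p_0)\ne0$, and let $\omega=Dh(p_0)$ be Diophantine. For each $\theta>0$ there are $k\in\N$ and $\theta'>0$ with the following property. If $H$ is $C^\infty$ and $\|H-h\|_{C^k(\T^n\times \bar B(p_0,1))}<\theta'$, then there are $P\in\R^n$, $E\in\R$, $v\in C^\infty(\T^n)$, and a smooth diffeomorphism $\Phi$ of $\R^n$ with $\Phi-\mathrm{id}$ periodic, such that for all $y$,
\[
H(y,P+Dv(y))=E,\qquad D\Phi(y)\,D_pH(y,P+Dv(y))=\omega,
\]
and $|P+Dv(y)-p_0|+|D\Phi(y)-\mathrm{Id}|\le\theta$.
\end{lemma}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

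From now on $J$ is a large integer, and
\[
\delta:=2^{-J},\qquad K:=2^{J-1},\qquad \alpha:=\exp\big(-\tfrac13(\log J)^2\big).
\]
Constants $C$ do not depend on $J$. A quantity is \emph{polynomially bounded} if its absolute value is at most $CJ^C$. A smooth function depending on $J$ is \emph{tame} if, for each $k$, its $C^k$ norm is polynomially bounded. Note that $\alpha$ times a tame function tends to $0$ in every $C^k$ as $J\to\infty$.

We first work with the model operator
\[
\cL w:=\partial_sw+b(s,z)\cdot Dw+V(s,z)+\kappa Q(s,Dw),\qquad (s,z)\in\R\times\R^2.
\]
Here $D=D_z$, and $\kappa$ is an absolute constant to be fixed. We call $w$ a \emph{piecewise subsolution} if there is a locally finite set of splitting times with two properties. Between consecutive splitting times, $\cL w\le0$ and $w$ has a polynomially bounded Lipschitz constant. At each splitting time, $w(s+,\cdot)\le w(s-,\cdot)$. A \emph{piecewise supersolution} is defined by reversing both inequalities.

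An \emph{array} is a function $a:\Z^2\to\R$ whose values at neighboring sites differ by at most $10$. A \emph{min-step in direction $1$} is given by weights $c:\Z^2\to[-10,10]$ and a partition of $\Z$ into blocks of at most six consecutive integers. It maps $a$ to
\[
a'_{ij}:=\min\{a_{i'j}+c_{i'j}\mid i'\text{ is in the block of }i\}.
\]
Max-steps, and steps in direction $2$, are defined analogously. We set $L:=720$, $L':=L+322$, and
\[
\ell_1(z):=L'z_1^2+Lz_2^2,\qquad \ell_2(z):=Lz_1^2+L'z_2^2.
\]
For $\iota=1,2$, we attach to an array $a$ the two envelopes
\[
[a]_\iota^-(z):=\max_{\nu\in\Z^2}\{a_\nu-\ell_\iota(z-\nu)\},\qquad
[a]_\iota^+(z):=\min_{\nu\in\Z^2}\{a_\nu+\ell_\iota(z-\nu)\}.
\]

\begin{lemma}\label{step}
There is an absolute constant $\kappa\in(0,1)$ with the following property. For each min-step in direction $1$, there are tame $b,V$ on $[0,2]\times\R^2$, vanishing near $s=0$ and $s=2$, such that whenever $a$ and its image $a'$ are arrays, there are functions $w^\pm$ on $[0,2]\times\R^2$ satisfying:
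\begin{itemize}
\item[(i)] $w^-$ is a piecewise subsolution and $w^+$ is a piecewise supersolution, for every continuous $Q$ with
\begin{equation}\label{Q}
|Q(s,q)|\le2|q|^2\ \text{ for } s\in[0,2],\qquad Q(s,q)\ge\tfrac12q_1^2-2q_2^2\ \text{ for } s\in[1,2];
\end{equation}
\item[(ii)] $w^\pm(0,\cdot)=[a]_1^\pm$, \ $w^-(2,\cdot)\ge[a']_2^--CJ\delta^2$, \ and \ $w^+(2,\cdot)\le[a']_2^++CJ\delta^2$;
\item[(iii)] $|w^\pm(s,z)-a_\nu|\le CJ$ if $|z-\nu|\le1$.
\end{itemize}
All bounds are uniform in the step and in $a$. The drift $b$ depends only on the partition, $V$ is affine in the weights, and both inherit any period of the step.
\end{lemma}

\begin{proof}
We write $\nu=(i,j)$. Each $w^\pm$ will be a maximum or a minimum of smooth functions, which we call pieces. It suffices to check the differential inequality for each piece.

\smallskip
\noindent\emph{Step 1. Adding the weights on $0\le s\le1$.}
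Fix $\chi_0\in C_c^\infty((-\frac12,\frac12)^2;[0,1])$ equal to $1$ on $[-\frac14,\frac14]^2$, and set $\tilde c(z):=\sum_\nu c_\nu\chi_0(z-\nu)$. Then
\[
|\tilde c(z)-c_\nu|\le320|z-\nu|^2\quad\text{for all } z \text{ and }\nu.
\]
Let $A:=(L+L'+321)/4$ and $M(z):=\tilde c(z)+A\sin^2(\pi z_1)$. Fix a smooth $g:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. We take $b:=0$, $V:=-g'(s)M(z)$, and
\begin{equation}\label{first}
\begin{gathered}
\phi^\pm_\nu(s,z):=g(s)M(z)\pm\big(\ell_1(z-\nu)+s|z-\nu|^2\big),\\
w^-:=\max_\nu\{a_\nu+\phi_\nu^-\},\qquad w^+:=\min_\nu\{a_\nu+\phi_\nu^+\}.
\end{gathered}
\end{equation}
We have $\partial_s\phi_\nu^\pm+V=\pm|z-\nu|^2$. Since $DM(\nu)=0$, we also have $|D\phi_\nu^\pm|\le C|z-\nu|$ with an absolute constant. Thus $\pm\cL\phi_\nu^\pm\ge0$ if $\kappa$ is small.

For $|z_1-i|\le\frac12$, we use $\sin^2(\pi z_1)\ge4(z_1-i)^2$ and $a_{ij}+c_{ij}\ge a'_{ij}$ to get, for every $j$,
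\begin{equation}\label{low1}
w^-(1,z)\ge a'_{ij}+L(z_1-i)^2-(L'-1)(z_2-j)^2.
\end{equation}
With $A_0:=L'+321+\pi^2A$, we have for all $z,i,j$
\begin{equation}\label{up1}
w^+(1,z)\le a_{ij}+c_{ij}+A_0(z_1-i)^2+(L'-1)(z_2-j)^2.
\end{equation}

\smallskip
\noindent\emph{Step 2. The drift on $1\le s\le2$.}
To a block $\{i_0,\dots,i_1\}$ we associate the cell $I:=[i_0-\frac12,i_1+\frac12]$ and the smaller interval $I^\delta:=[i_0-\frac12+\delta,i_1+\frac12-\delta]$. We write $a'_{Ij}$ for the common value of $a'_{ij}$ for $i\in I$.

Let $Y\in C^\infty(\R)$ vanish exactly at the endpoints and midpoints of the cells, with $Y'=1$ near the endpoints and $Y'=-1$ near the midpoints. We use one fixed profile for each of the six possible lengths of a cell. Fix a smooth function $\vartheta$ supported in $(1,\frac54)\cup(\frac74,2)$, which is nonnegative with integral $1$ on the first interval, and nonpositive with integral $-1$ on the second. We take
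\[
V:=0,\qquad b:=(b_1,0),\qquad b_1(s,z_1):=\lambda\vartheta(s)Y(z_1).
\]
Let $Z_s$ be the flow of $b_1$ on $\R$ with $Z_1=\mathrm{id}$. It preserves each cell, $Z_2=\mathrm{id}$, and $Z_{3/2}$ is the time-$\lambda$ map of $Y$. Since the zeros of $Y$ are hyperbolic, we can choose $\lambda\le CJ$ so that
\begin{equation}\label{diam}
\operatorname{diam}Z_{3/2}(I^\delta)\le\delta\quad\text{for every cell } I.
\end{equation}

\smallskip
\noindent\emph{Step 3. The subsolution on $1<s\le2$.}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-\frac12]$ and $\chi=1$ on $[\frac12,\infty)$. For $z_1\in[i,i+1]$, let $\sigma$ be the sign of $a'_{i+1,j}-a'_{ij}$, and set
\[
f_j(s,z_1):=a'_{ij}+(a'_{i+1,j}-a'_{ij})\,\chi\big(4(z_1-i-\tfrac12)-\sigma(2s-3)\big).
\]
Then $f_j=a'_{ij}$ for $|z_1-i|\le\frac18$, and $f_j$ is smooth. Also $|f_j-a'_{ij}|\le10(|z_1-i|+1)$ everywhere. Therefore
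\begin{equation}\label{fj}
|f_j(s,z_1)-a'_{ij}|\le L(z_1-i)^2\quad\text{for all } z_1\in\R,\ i\in\Z.
\end{equation}
Direct differentiation gives $\partial_sf_j=-\frac12|\partial_1f_j|$ and $|\partial_1f_j|\le40\|\chi'\|_{L^\infty}$.

We claim that $b_1\partial_1f_j\le0$. Suppose that this product is nonzero at a point with $z_1\in(i,i+1)$. Then $i+\frac12$ is an endpoint of a cell, so $Y(z_1)$ has the sign of $z_1-i-\frac12$. Moreover, $|2s-3|>\frac12$, while the argument of $\chi$ lies in $(-\frac12,\frac12)$. Hence $Y(z_1)$ has the sign of $\sigma(2s-3)$. Since $\vartheta(s)$ has the sign of $3-2s$ and $\partial_1f_j$ has the sign $\sigma$, the claim follows.

Now define
\[
w^-(s,z):=\max_{j\in\Z}\big\{f_j(s,z_1)-(L'+s-2)(z_2-j)^2\big\}.
\]
The value of $\cL$ on the $j$-th piece is at most
\[
-\tfrac12|\partial_1f_j|-(z_2-j)^2+2\kappa\big(|\partial_1f_j|^2+4L'^2(z_2-j)^2\big).
\]
This is nonpositive if $\kappa$ is small. We now fix $\kappa$, with $8\kappa L'^2\le1$. By \eqref{low1} and \eqref{fj}, the jump at $s=1$ is downward. By \eqref{fj} again, $w^-(2,\cdot)\ge[a']_2^-$.

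\smallskip
\noindent\emph{Step 4. The supersolution on $1<s\le2$.}
Set $A_1:=\max\{A_0,\|\partial_1b_1\|_{L^\infty}/\kappa\}\le CJ$. For $A'\ge A_1$, $\zeta\in\R$ and $j\in\Z$, let
\[
\psi_{A',\zeta,j}(s,z):=A'(z_1-Z_s(\zeta))^2+(L'+s-2)(z_2-j)^2.
\]
By the second condition in \eqref{Q},
\[
\cL\psi_{A',\zeta,j}\ge2A'\big(\kappa A'-\|\partial_1b_1\|_{L^\infty}\big)(z_1-Z_s(\zeta))^2+(1-8\kappa L'^2)(z_2-j)^2\ge0.
\]
We define
\[
w^+:=\begin{cases}
\displaystyle\min_{i,j}\{a_{ij}+c_{ij}+\psi_{A_1,i,j}\}&\text{for } 1<s\le\frac32,\\[3mm]
\displaystyle\min_{I,\,j,\,\zeta\in I^\delta}\{a'_{Ij}+2A_1\delta^2+\psi_{2A_1,\zeta,j}\}&\text{for }\frac32<s\le2.
\end{cases}
\]
The jump at $s=1$ is upward by \eqref{up1}. Given $I$ and $j$, choose $i\in I$ with $a_{ij}+c_{ij}=a'_{Ij}$. For $\zeta\in I^\delta$, \eqref{diam} gives
\[
(z_1-Z_{3/2}(i))^2\le2(z_1-Z_{3/2}(\zeta))^2+2\delta^2.
\]
So the jump at $s=\frac32$ is also upward.

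Finally, if $z_1\in I$, we take $\zeta\in I^\delta$ with $|z_1-\zeta|\le\delta$. Since $Z_2=\mathrm{id}$, we get for all $i,j$
\[
w^+(2,z)\le a'_{Ij}+L'(z_2-j)^2+4A_1\delta^2\le a'_{ij}+\ell_2(z-\nu)+4A_1\delta^2.
\]
For the last inequality, note that $a'_{Ij}=a'_{ij}$ if $i\in I$. Otherwise $|z_1-i|\ge\frac12$ and $|a'_{Ij}-a'_{ij}|\le10(|z_1-i|+\frac12)$. This proves (ii).

The entries of an array grow at most linearly in the distance from any given site, and $|Z_s(\zeta)-\zeta|\le6$. Hence the formulas above give (iii). For the same reason, all the maxima and minima are attained at indices within a polynomially bounded distance of $z$. This gives the required Lipschitz bounds.
\end{proof}

Replacing $(a,c,V,w^\pm)$ by $(-a,-c,-V,-w^\mp)$, we obtain the lemma for max-steps, with $-Q$ in place of $Q$ in \eqref{Q}. Exchanging the two coordinates, we obtain it for direction $2$; such a step leads from $[a]_2^\pm$ to $[a']_1^\pm$. We call a min-step in direction $1$ followed by a max-step in direction $2$ a \emph{round}. Each of the two forms
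\[
Q^\pm(q):=q_1^2-q_2^2\pm\tfrac12|q|^2
\]
satisfies the conditions required in both steps of a round.

\medskip
Next we choose the steps. For $\mu\in[-1,1]$, set
\[
d_0(\mu):=\mu,\qquad d_l(\mu):=|d_{l-1}(\mu)|-2^{-l}\quad\text{for } l\ge1.
\]
By induction, $|d_l|\le2^{-l}$. For $l\ge2$, the function $d_l$ is affine between consecutive points $k2^{1-l}$, and it takes the value $(-1)^k2^{-l}$ at these points. In particular,
\begin{equation}\label{saw}
d_J(k/K)=(-1)^k\delta\quad\text{for } |k|\le K.
\end{equation}
For $r=(r_1,r_2)$ and $d=d_J(\mu)$, we define
\[
F_\mu(r):=\Big(\min\{r_1+d,\ r_2-d+1\}-\frac\delta2,\ \ \min\{r_2-d,\ r_1+d+1\}-\frac\delta2\Big).
\]
We say that the site $(i,j)$ is in lane $1$ if $i$ is odd, and in lane $2$ if $i$ is even. We set
\[
a(r,\mu)_{ij}:=r_\iota+\mu\Big\lfloor\frac{i-1}6\Big\rfloor\quad\text{if $(i,j)$ is in lane }\iota.
\]

\begin{lemma}\label{prog}
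There is a sequence of $J+2$ rounds, with $6\Z^2$-periodic steps independent of $r$ and $\mu$, which maps $a(r,\mu)$ to $a(F_\mu(r),\mu)$ for all $r\in[0,1]^2$ and $\mu\in[-1,1]$. The outcome of each step is an array.
\end{lemma}

\begin{proof}
We use blocks of length six and $6\Z^2$-periodic weights $c$ and $c'$. Suppose that an array is independent of $j$ and has the entries $t_1,\dots,t_6\in[-2,3]$ on a block in direction $1$. Numbering the sites of this block from $1$ to $6$, a round replaces these entries by
\[
t_i':=\max_{1\le j\le6}\{m_j+c'_{ij}\},\qquad\text{where}\quad m_j:=\min_{1\le i\le6}\{t_i+c_{ij}\}.
\]
The result is again independent of $j$. A weight $c_{ij}=10$ or $c'_{ij}=-10$ removes the corresponding term, and all the other weights that we use lie in $[-1,1]$. We may therefore form six minima of chosen entries, and then six maxima of chosen minima, adding constants along the way. Every step preserves the relation $a_{i+6,j}=a_{ij}+\mu$.

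In the first round we use the blocks $\{3,\dots,8\}+6\Z$ in direction $1$, and exchange the entries at $i=3,4$ with those at $i=7,8$. Afterwards the entries at $i=1,2,3,4$ are
\begin{equation}\label{regs}
(t_1,t_2,t_3,t_4)=(r_1-d_l,\ r_2-d_l,\ r_1+d_l,\ r_2+d_l)
\end{equation}
with $l=0$.

In all later rounds we use the blocks $\{1,\dots,6\}+6\Z$. For $l=1,\dots,J$, we form the six minima $t_1,t_2,t_3,t_4,\min\{t_1,t_3\},\min\{t_2,t_4\}$, and then set
\[
t_\iota'=t_{\iota+4}':=\min\{t_\iota,t_{\iota+2}\}+2^{-l},\qquad t'_{\iota+2}:=\max\{t_\iota,t_{\iota+2}\}-2^{-l}\qquad(\iota=1,2).
\]
This turns \eqref{regs} for $l-1$ into \eqref{regs} for $l$. The last round forms the two components of $F_\mu(r)$ from $t_3=r_1+d_J$ and $t_2=r_2-d_J$, and writes them into the respective lanes. Throughout, the entries on the block under consideration stay in $[-2,3]$. Hence neighboring entries differ by at most $6$.
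\end{proof}

\begin{lemma}\label{model}
For large $J$, there are an integer $S\le CJ$, tame functions $b,V$ which are $S$-periodic in $s$ and $6\Z^2$-periodic in $z$, and functions $W^\mu$ $(|\mu|\le1)$ and $W_k$ $(k\in\Z,\ |k|\le K)$ on $\R\times\R^2$ with the following properties. Their Lipschitz constants are polynomially bounded, and so are $W^\mu-\mu z_1/6$ and $W_k-kz_1/(6K)$. For both $Q=Q^+$ and $Q=Q^-$,
\begin{gather}
\cL W^\mu\ge0,\qquad \cL W_k\le2\delta\qquad\text{in }\R\times\R^2,\label{m1}\\
\cL W_k\le-\frac{\delta}{4S}\qquad\text{in }\{W_{k-1}-2W_k+W_{k+1}<1\},\quad\text{for } |k|<K.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemma \ref{step} to the successive steps of Lemma \ref{prog}, on consecutive time intervals of length $2$. This defines $b$ and $V$ on $[0,S]$ with $S=4J+8$, and we extend them periodically.

Given $r\in[0,1]^2$ and $\mu$, we concatenate the corresponding functions $w^\pm$, each shifted by the error accumulated in the previous steps. The total error is at most $CJ^2\delta^2\le\delta/4$. So we obtain a piecewise subsolution $w^-$ and a piecewise supersolution $w^+$ on $[0,S]$, with $w^\pm(0,\cdot)=[a(r,\mu)]_1^\pm$ and
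\begin{equation}\label{period}
w^-(S,\cdot)\ge[a(F_\mu(r),\mu)]_1^--\frac\delta4,\qquad w^+(S,\cdot)\le[a(F_\mu(r),\mu)]_1^++\frac\delta4.
\end{equation}

\smallskip
\noindent\emph{Supersolutions.}
Take $r=(1,0)$ if $d_J(\mu)\ge0$, and $r=(0,1)$ otherwise. In both cases $F_\mu(r)\le r-(\frac\delta2,\frac\delta2)$ componentwise. By \eqref{period}, $w^+(S,\cdot)\le w^+(0,\cdot)$. Hence the periodic extension $w^\mu$ of $w^+$ is a piecewise supersolution on $\R\times\R^2$.

\smallskip
\noindent\emph{Subsolutions.}
Let $\mu=k/K$. Take $r=(\frac12,0)$ if $k$ is even, and $r=(0,\frac12)$ if $k$ is odd, and write $a^k:=a(r,\mu)$. We call a site \emph{low} for $k$ if it is in the lane with $r_\iota=0$. Let $\mathbf 1^k$ be the indicator function of the low sites. By \eqref{saw},
\[
a(F_\mu(r),\mu)=a^k-2\delta\mathbf 1^k+\frac\delta2.
\]
On $0\le s\le1$, we replace the formula for $w^-$ in \eqref{first} by
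\begin{equation}\label{modified}
\max_\nu\big\{a^k_\nu-2\delta(1-s)\mathbf 1^k_\nu+\phi_\nu^-\big\}.
\end{equation}
The value at $s=1$ is unchanged, and \eqref{period} now gives $w^-(S,\cdot)\ge w^-(0,\cdot)+\delta/4$.

Let $w_k$ be the periodic extension of $w^--\delta s/(4S)$. It jumps only downward, and between splitting times it satisfies $\cL w_k\le2\delta$. Moreover, $\cL w_k\le-\delta/(4S)$ there, except possibly at \emph{bad points}. These are the points where $0<s<1$ modulo $S$ and the maximum in \eqref{modified} is attained at a low site $\nu$. Such a site is not low for $k\pm1$. Thus, if $|k|<K$, then at every bad point
\begin{equation}\label{second}
w_{k-1}-2w_k+w_{k+1}\ge a^{k-1}_\nu-2a^k_\nu+a^{k+1}_\nu=1.
\end{equation}

\smallskip
\noindent\emph{Removal of the jumps.}
Let $\Lambda_0$ be a common Lipschitz constant of all $w_k$ and $w^\mu$ between splitting times. Choose a polynomially bounded $\Lambda\ge\Lambda_0$ such that $|b\cdot q+V+\kappa Q|\le\Lambda-1$ for $|q|\le\Lambda_0$. Taking $w_k$ and $w^\mu$ left continuous in $s$, we set
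\[
W_k(s,z):=\sup_{t\ge0}\{w_k(s-t,z)-\Lambda t\},\qquad W^\mu(s,z):=\inf_{t\ge0}\{w^\mu(s-t,z)+\Lambda t\}.
\]
We treat $W_k$; the argument for $W^\mu$ is symmetric and has no bad points. The bound on $W_k-kz_1/(6K)$ follows from Lemma \ref{step}\,(iii). We have $w_k(s+t,z)\le w_k(s,z)+\Lambda t$ for $t\ge0$. Hence $W_k$ is $\Lambda$-Lipschitz in $s$ and $\Lambda_0$-Lipschitz in $z$. Between consecutive splitting times $s_1<s_2$,
\[
W_k(s,z)=\max\{w_k(s,z),\ W_k(s_1,z)-\Lambda(s-s_1)\},
\]
and $\cL$ is at most $-1$ on the second function in this maximum. This gives \eqref{m1} for $s_1<s<s_2$.

At a bad point where $W_k=w_k$, the inequalities $W_{k\pm1}\ge w_{k\pm1}$ and \eqref{second} give $W_{k-1}-2W_k+W_{k+1}\ge1$. So \eqref{m2} also holds for $s_1<s<s_2$. Finally, both inequalities extend to $s=s_2$ in the usual way: add $\theta/(s_2-s)$ to a test function at a strict maximum, and let $\theta\downarrow0$.
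\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
\emph{Step 1. Choice of $\cU$.}
Condition (H3) is open in $p_0$, and $Dh$ is a local diffeomorphism near $p_0$. So we may assume that $\omega:=Dh(p_0)$ is Diophantine. Since $\dim\omega^\perp\ge3$, there are linearly independent $\xi_0^*,\xi_1^*,\xi_2^*\in\omega^\perp$ such that
\[
\tfrac12D^2h(p_0)[q_1\xi_1^*+q_2\xi_2^*]=q_1^2-q_2^2,
\]
where $\mathsf A[x]:=\mathsf Ax\cdot x$. By continuity and Young's inequality, there are $\theta,C_*>0$ such that, with $q=(q_1,q_2)$,
\begin{equation}\label{form}
\Big|\tfrac12\mathsf A[q_0\xi_0'+q_1\xi_1'+q_2\xi_2']-(q_1^2-q_2^2)\Big|\le\tfrac14|q|^2+C_*q_0^2
\end{equation}
whenever $|\mathsf A-D^2h(p_0)|\le\theta$ and $|\xi_i'-\xi_i^*|\le\theta$ for $i=0,1,2$.

We choose $\varrho\in(0,R-|p_0|)$ and $\cU$ so small that, for $H=h+f$ with $f\in\cU$, Lemma \ref{kam} applies and
\begin{gather*}
|D_p^2H-D^2h(p_0)|\le\theta\quad\text{on }\T^n\times B(p_0,\varrho),\\
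|P+Dv-p_0|\le\varrho/2,\qquad|D\Phi^{\mathsf T}\xi_i^*-\xi_i^*|\le\theta/2.
\end{gather*}
For $l\ge3$, let
\[
\mathcal G_l:=\{f\in\cU\mid \cE_{h+f}(\ep)>l\,\Gamma(\ep)\text{ for some }\ep<1/l\}.
\]
By \eqref{cont}, these sets are open. By Baire's theorem, it suffices to prove that they are dense in $\cU$; we then take $\mathcal G:=\bigcap_l\mathcal G_l$. The last assertion of the theorem follows from \eqref{CDI}.

\smallskip
\noindent\emph{Step 2. The perturbation.}
Fix $f\in\cU$ and $H=h+f$, and let $P,E,v,\Phi$ be given by Lemma \ref{kam}. Choose linearly independent $\xi_0,\xi_1,\xi_2\in\mathbb Q^n$ close to $\xi_0^*,\xi_1^*,\xi_2^*$, so that $|D\Phi^{\mathsf T}\xi_i-\xi_i^*|\le\theta$. Let $\omega'$ be the orthogonal projection of $\omega$ onto $\{\xi_0,\xi_1,\xi_2\}^\perp$. By the choice of the $\xi_i$, we can make $\omega'-\omega$ as small as we wish. Fix $N_0\in\N$ with $N_0\xi_i\in\Z^n$, and vectors $\zeta_0,\zeta_1,\zeta_2$ such that $(\xi_i\cdot\zeta_j)_{i,j}$ is the identity matrix. These choices are made before $J$.

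Let $S,b,V$ be as in Lemma \ref{model}, and let $N\in6N_0\N$ be a polynomially bounded integer, to be fixed in Step 3. We set
\[
\rho:=\frac{\kappa\alpha}{N^2},\qquad s(y):=N_0S\,\xi_0\cdot\Phi(y),\qquad z_i(y):=N\xi_i\cdot\Phi(y)\quad(i=1,2).
\]
Below, $b$ and $V$ are evaluated at $(s(y),z(y))$. They are then tame $\Z^n$-periodic functions of $y$. Define the periodic fields
\begin{align*}
\Pi(y)&:=P+Dv(y)-\rho V\,Ds(y),\\
X(y)&:=D\Phi(y)^{-1}\Big(\omega'+\frac{\alpha}{N_0S}\zeta_0+\frac\alpha N(b_1\zeta_1+b_2\zeta_2)\Big).
\end{align*}
They satisfy $X\cdot Ds=\alpha$ and $X\cdot Dz_i=\alpha b_i$. We put $H_J:=H+f_J$, where
\[
f_J(y,p):=E-H(y,\Pi(y))+\big(X(y)-D_pH(y,\Pi(y))\big)\cdot(p-\Pi(y)).
\]
This function is affine in $p$. In case (X1), we multiply it by a fixed cut-off function of $p$ which equals $1$ on $B(p_0,\varrho)$.

As $J\to\infty$, we have $\Pi\to P+Dv$ and $X\to D\Phi^{-1}\omega'$ in $C^\infty$. By Lemma \ref{kam}, $f_J$ therefore converges in $\cX$ to
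\[
D\Phi^{-1}(\omega'-\omega)\cdot(p-P-Dv),
\]
multiplied by the cut-off in case (X1). So $f_J$ lies in any prescribed neighborhood of $0$ for all large $J$, provided that $\omega'$ was chosen close enough to $\omega$. It remains to show that
\begin{equation}\label{goal}
\cE_{H_J}(\delta^3)/\Gamma(\delta^3)\to\infty\quad\text{as }J\to\infty.
\end{equation}

\smallskip
\noindent\emph{Step 3. Reduction to the model operator.}
Let $W$ be one of the functions of Lemma \ref{model}, and set
\begin{equation}\label{lift}
U(y):=P\cdot y+v(y)+\rho W(s(y),z(y)).
\end{equation}
The map $y\mapsto(s,z)$ is a submersion. Hence every super- or subgradient of $U$ at $y$ has the form
\[
p=P+Dv+\rho(\tau Ds+q_1Dz_1+q_2Dz_2),
\]
where $(\tau,q)$ is, respectively, a super- or subgradient of $W$ at $(s(y),z(y))$. In particular $(\tau,q)$ is polynomially bounded. So $p,\Pi(y)\in B(p_0,\varrho)$ for large $J$. We have
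\[
p-\Pi=\rho N\,D\Phi^{\mathsf T}(q_0\xi_0+q_1\xi_1+q_2\xi_2),\qquad q_0:=\frac{N_0S}N(\tau+V).
\]
By Taylor's formula,
\[
H_J(y,p)-E=X\cdot(p-\Pi)+\tfrac12\mathsf A[p-\Pi],
\]
where $\mathsf A$ is an average of $D_p^2H(y,\cdot)$ over the segment from $\Pi$ to $p$. The first term on the right equals $\rho\alpha(\tau+V+b\cdot q)$. Set $G^\pm:=\tau+V+b\cdot q+\kappa Q^\pm(q)$. Using \eqref{form} and $\rho^2N^2=\kappa\rho\alpha$, we obtain
\[
G^-+\frac\kappa4|q|^2-\kappa C_*q_0^2\ \le\ \frac{H_J(y,p)-E}{\rho\alpha}\ \le\ G^+-\frac\kappa4|q|^2+\kappa C_*q_0^2.
\]
There is a polynomially bounded $\Lambda_1$, independent of $N$, such that $|G^\pm|\le\Lambda_1$ and $|\tau+V|\le|G^\pm|+\Lambda_1|q|$. Thus
\[
q_0^2\le2\Big(\frac{N_0S}N\Big)^2\big(\Lambda_1|G^\pm|+\Lambda_1^2|q|^2\big).
\]
We can therefore fix a polynomially bounded $N$ for which $\kappa C_*q_0^2\le\frac12|G^\pm|+\frac\kappa4|q|^2$ holds with both signs. This gives
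\begin{equation}\label{reduce}
G^--\tfrac12|G^-|\ \le\ \frac{H_J(y,p)-E}{\rho\alpha}\ \le\ G^++\tfrac12|G^+|.
\end{equation}

\smallskip
\noindent\emph{Step 4. Conclusion.}
Define $U^\mu$ and $U_k$ from $W^\mu$ and $W_k$ by \eqref{lift}. We use Lemma \ref{model} with $Q^-$ for $W^\mu$, and with $Q^+$ for $W_k$. By \eqref{reduce}, for large $J$ the Hamiltonian $H_J$ satisfies the assumptions of Lemma \ref{crit} with
\[
\xi=\frac{\rho N}6\xi_1,\quad e=0,\quad \beta=\rho,\quad\eta=\frac{\rho\alpha\delta}{8S},\quad\eta'=3\rho\alpha\delta,\quad B=\|v\|_{L^\infty}+1.
\]
Here $|P|+|\xi|\le R$, because $|P-p_0|\le\varrho/2$ and $\xi\to0$. Since $K=1/(2\delta)$,
\[
\frac{2(\eta+\eta')}{\beta K^2}\le32\alpha\delta^3<\delta^3.
\]
Hence
\[
\cE_{H_J}(\delta^3)\ge\frac{\kappa\alpha^2\delta}{8SN^2}-2B\delta^3.
\]
On the other hand, $|\log\delta^3|\ge J$ gives $\Gamma(\delta^3)\le\alpha^3\delta$. Since $\alpha SN^2\to0$ and $\delta^2/\alpha^3\to0$, we obtain \eqref{goal}.
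\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

In this section we are free to choose the nonlinearity. We let its sign depend on $s$, so that one variable $z$ is enough for both minima and maxima. The parameter $\mu$ will enter through the energy level.

We use arrays on $\Z$. Lemma \ref{step} and its proof remain valid when $z_2$, $q_2$ and $j$ are deleted from all formulas. In this case $\ell_2\le\ell_1$, so that $[a']_2^-\ge[a']_1^-$ and $[a']_2^+\le[a']_1^+$. Therefore min-steps and max-steps can be concatenated in any order.

Let $m:=4J$. Lane $1$ is now $\{1,\dots,m\}+2m\Z$, and lane $2$ is its complement. Let $a(r)$ be the array which equals $r_\iota$ on lane $\iota$. Let $t_i:=1$ for $i\equiv1,2$ and $t_i:=-1$ for $i\equiv3,0$ modulo $4$.

\begin{lemma}\label{prog1}
There is a sequence of at most $CJ$ steps, each $2m$-periodic, which maps $a(r)$ to $a(F_\mu(r))$ for all $r\in[0,1]^2$ and $\mu\in[-1,1]$. The first step has blocks of length one and weights $\mu t_i$. The other steps do not depend on $r$ or $\mu$. All entries stay in $[-2,3]$.
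\end{lemma}

\begin{proof}
Sites which are not mentioned in a step form blocks of length one. Weights which are not mentioned are zero. After the first step, we do the following for $l=1,\dots,J$:
\begin{itemize}
\item take maxima over the blocks $\{l+1,l+2\}+4\Z$;
\item take minima over the blocks $\{l+3,l+4\}+4\Z$;
\item add $-2^{-l}t_{i-l}$ to the entry at $i$, for every $i$.
\end{itemize}
By induction on $l$, the entry at a site $i$ of lane $\iota$ is then $r_\iota+t_{i-l}d_l(\mu)$, provided that the distance from $i$ to the other lane exceeds $l$. Indeed, the block containing such a site holds the two values $r_\iota\pm d_{l-1}(\mu)$. All entries stay in $[-2,3]$, because $|\mu|+\sum_{l\geq1}2^{-l}\le2$.

At the end, each lane contains $2J\ge4$ consecutive sites of this kind. So there are fixed sites in lanes $1$ and $2$ with entries $r_1+d_J$ and $r_2-d_J$, respectively. A min-step on a block of length two, with weights $0$ and $10$, copies an entry to a neighboring site. With at most $2m$ such steps, we copy these two entries to all sites of their lanes.

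We then take minima over the blocks $\{m,m+1\}$ and $\{2m,2m+1\}$ modulo $2m$, with weight $-\delta/2$ at the left site and $1-\delta/2$ at the right site of each block. The entries at $m$ and $2m$ are now the two components of $F_\mu(r)$. We finish by copying them to all sites of their lanes.
\end{proof}

\begin{lemma}\label{model1}
For large $J$, there are an integer $S\le CJ$ and tame functions $b,V_0,V_1$ of $(s,z)\in\R^2$ and $\sigma$ of $s$, which are $S$-periodic in $s$ and $2m$-periodic in $z$, such that $|V_1|\le C$ and the following holds. Let
\[
\cL_\mu W:=\partial_sW+b\,\partial_zW+V_0+\mu V_1+\kappa\sigma(s)(\partial_zW)^2.
\]
There are polynomially bounded functions $W^\mu$ $(|\mu|\le1)$ and $W_k$ $(|k|\le K)$ on $\R^2$, with polynomially bounded Lipschitz constants, which satisfy \eqref{m1} and \eqref{m2} with $\cL_\mu W^\mu$ and $\cL_{k/K}W_k$ in place of $\cL W^\mu$ and $\cL W_k$.
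\end{lemma}

\begin{proof}
We apply the one-dimensional version of Lemma \ref{step} to the steps of Lemma \ref{prog1}. Only the weights of the first step depend on $\mu$, and they are linear in $\mu$. Hence $b$ is independent of $\mu$, and $V=V_0+\mu V_1$ with $|V_1|\le C$.

Let $\sigma:\R\to[-1,1]$ be equal to $1$ on the second half of the time interval of each min-step, and to $-1$ on the second half of that of each max-step. On the first halves, interpolate with a fixed smooth profile. Then $Q(s,q)=\sigma(s)q^2$ satisfies the conditions required in every step.

The proof of Lemma \ref{model} now applies with $a(r)$ in place of $a(r,\mu)$. The only change is that the functions $\phi_\nu^-$ in \eqref{modified} depend on $\mu=k/K$. By \eqref{first}, this dependence is affine. It therefore cancels in the second difference, and \eqref{second} remains valid.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
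Fix $\Theta\ge1+\|V_1\|_{L^\infty}$, independent of $J$, and set
\[
\mathcal H_J(s,z,\tau,q):=\frac{\tau+bq+V_0+\kappa\sigma q^2}{\Theta-V_1}.
\]
The denominator lies in $[1,2\Theta]$, and
\begin{equation}\label{energy}
\mathcal H_J(s,z,\Theta\mu+\tau,q)-\mu=\frac{\tau+bq+V_0+\mu V_1+\kappa\sigma q^2}{\Theta-V_1}.
\end{equation}
Let $P_J:=e_1/J$, and define
\[
U^\mu(y):=P_J\cdot y+\rho\big(\Theta\mu Sy_1+W^\mu(Sy_1,2my_2)\big).
\]
Define $U_k$ in the same way, using $k/K$ and $W_k$. Here $\rho:=J^{-C_1}$, and the constant $C_1$ is so large that, for all large $J$, we have $\rho|W_k|\le1$ and the gradients of all these functions lie in $B(P_J,1/(8J^2))$.

Let $\chi_1\in C_c^\infty(B(0,2))$ be equal to $1$ on $\bar B(0,1)$, and set
\[
f_J(y,p):=\alpha\,\chi_1\big(8J^2(p-P_J)\big)\,\mathcal H_J\Big(Sy_1,\ 2my_2,\ \frac{p_1-1/J}{\rho S},\ \frac{p_2}{2m\rho}\Big).
\]
This function is $\Z^n$-periodic in $y$, and $f_J/\alpha$ is tame. So $f:=\sum_{J\ge J_0}f_J$ converges in $C_b^\infty(\T^n\times\R^n)$, and it tends to $0$ in this space as $J_0\to\infty$. The balls $B(P_J,1/(4J^2))$ are pairwise disjoint and lie in the unit ball. Thus $H:=h+f$ coincides with $f_J$ on the $J$-th ball.

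By \eqref{energy} and Lemma \ref{model1}, for every large $J$ this one Hamiltonian $H$ satisfies the assumptions of Lemma \ref{crit} with
\begin{gather*}
P=P_J,\quad\xi=\rho\Theta Se_1,\quad E=0,\quad e=\alpha,\\
\beta=\rho,\quad\eta=\frac{\alpha\delta}{8\Theta S},\quad\eta'=2\alpha\delta,\quad B=1.
\end{gather*}
Moreover, $2(\eta+\eta')/(\beta K^2)\le24\alpha\delta^3/\rho<\delta^3$ for large $J$.

Given a small $\ep$, choose $J$ with $\delta^3\le\ep<8\delta^3$. Then $|\log\ep|\ge J$, so that $\Gamma(\ep)\le2\alpha^3\delta$. Lemma \ref{crit} gives
\[
\frac{\cE_H(\ep)}{\Gamma(\ep)}\ge\frac1{16\Theta S\alpha^2}-\frac{8\delta^2}{\alpha^3},
\]
which tends to $+\infty$ as $\ep\to0$. Together with \eqref{CDI}, this proves the theorem.
\end{proof}

\end{document}
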